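\documentclass{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[subsection]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}

\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}
\newtheorem{emf}[thm]{}
\newtheorem{rem}[thm]{Remark}

\def\Z{{\mathbb Z}}
\def\R{{\mathbb R}}
\def\e#1#2{#1\text{--}#2}
\def\n#1{\mathsf{#1}}

\begin{document}
\title[The minimal number of events in a sphere eversion]
{Dangerous self-tangencies and the minimal number of events in a sphere eversion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The self-intersection of the sphere changes its topology fourteen times in
Morin's eversion. We prove that no generic eversion has fewer such events.
The main step is to regard an immersed sphere as a wave front and to show that
every eversion contains a dangerous self-tangency, that is, a self-tangency at
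which the coorientations of the two sheets agree. We also show that a generic
eversion has at least five safe self-tangencies, and at least seven
self-tangencies in total.
\end{abstract}

\maketitle

All immersions and homotopies are smooth. Permutations are composed from right
to left, and $z(\pi)$ denotes the number of cycles of a permutation $\pi$,
including its fixed points.

\section{Introduction}
By a theorem of S.~Smale~\cite{Smale}, a sphere in $\R^3$ can be turned inside
out in the class of immersions. If such an eversion is generic, then the
topology of the self-intersection changes at finitely many moments, called
events. At an event two sheets are tangent, or a pair of triple points appears
or disappears, or four sheets pass through one point. It is natural to ask how
few events an eversion can have.

The simplest known eversion is due to B.~Morin, see~\cite{MorinPetit}
and~\cite{Apery}. First two double curves and two pairs of triple points
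appear. Then come five saddle tangencies and one quadruple point. Finally the
two pairs of triple points and two double curves disappear. This makes fourteen
events. The same events occur in the minimax eversion, see~\cite{Sullivan}.

Morin's eversion is often said to have the least possible number of events, see
for example~\cite{Sullivan} and~\cite{Bednorz}. The assertion is traced to the
paper of F.~Ap\'ery~\cite{Apery} with its appendix by Morin, where the eversion
is described as ``minimal in many respects''. We know of no published proof of
this lower bound for arbitrary eversions. The general restrictions known to us
come from order one invariants of immersions. N.~Max and
T.~Banchoff~\cite{MaxBanchoff} proved that the number of quadruple points is
odd. V.~Goryunov~\cite{Goryunov} and T.~Nowik~\cite{Nowik1},~\cite{Nowik2}
developed the theory of these invariants, and it implies that the number of
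self-tangencies is odd too. These facts show that there are at least eight
events.

In this paper we prove that every generic eversion has at least fourteen events.
No symmetry is assumed, and there is no bound on the number of triple points.

An immersed sphere is a cooriented wave front. Following
V.~Arnold~\cite{Arnold}, we call a self-tangency dangerous if the coorientations
of the two sheets agree, and safe otherwise. We estimate the numbers of
self-tangencies of the two kinds by different methods. If there were no
dangerous self-tangencies, then the eversion would lift to a Legendrian isotopy,
and the Morse index of a critical point of a generating function would be
constant along it. This index has different values at the two ends. The safe
self-tangencies are found by trying to extend the eversion to the inner and to
the outer side of the sphere. Each extension is stopped by the birth of a double
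curve.

Together with the parity theorems, these estimates give seven self-tangencies.
This proves the result unless the eversion has just four triple points and one
quadruple point. In that case we encode the double curves by permutations of
twelve symbols and show that nine self-tangencies are needed. The computations
are short enough to be checked by hand, and we list the permutations involved.

\section{Events in a sphere eversion}
\subsection{Basic facts and definitions}
Let $f_t:S^2\to\R^3$, $t\in[0,1]$, be a regular homotopy, and let $\nu_t$ be a
unit normal field of $f_t$ that depends continuously on $t$. The side of a sheet
to which $\nu_t$ points is called {\em positive}. The homotopy is an
{\em eversion\/} if $f_0$ and $f_1$ are embeddings, with the normal pointing
inward for one of them and outward for the other. By Alexander's theorem we may
assume that both images are the unit sphere. An eversion remains an eversion if
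we reverse time, reverse $\nu$, or reflect $\R^3$.

\begin{defin}[of events, see~\cite{Goryunov}, \cite{Nowik1}]
A {\em generic\/} immersion has only transverse double curves and transverse
triple points. A {\em generic\/} regular homotopy consists of generic
immersions, except at finitely many moments. At each of these one of the
following {\em events\/} occurs. (We give the equations of the sheets in local
coordinates, with the event at $t=0$.)

1) A {\em birth\/}: $z=0$, $z=x^2+y^2-t$. The reverse event is a {\em death}.

2) A {\em saddle\/}: $z=0$, $z=x^2-y^2+t$.

3) An event $T^+$, which creates two triple points: $z=0$, $y=0$, $z=y+x^2-t$.
The reverse event is denoted by $T^-$.

4) A quadruple point, or event $Q$: $x=0$, $y=0$, $z=0$, $x+y+z=t$.

Births, deaths, and saddles are {\em self-tangencies}. A self-tangency is
{\em dangerous\/} if the normals of the two sheets coincide, and {\em safe\/} if
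they are opposite.
\end{defin}

Between two events a generic regular homotopy is induced by isotopies of $\R^3$
and of $S^2$.

\begin{emf}{\em Levels.\/}
Number the components of the complement of a generic immersed sphere so that the
number is $0$ near infinity and grows by one when a sheet is crossed in the
direction of $\nu$. The {\em level\/} of a simple, double, or triple point is
the average of these numbers over the two, four, or eight adjacent local
components. The level of a triple point changes only at an event $Q$. The two
triple points that take part in an event $T^{\pm}$ have equal levels, and so do
the two double arcs that take part in a saddle.
\end{emf}

\begin{thm}[Max and Banchoff~\cite{MaxBanchoff}, Nowik~\cite{Nowik2}]
\label{parity}
A generic eversion has an odd number of quadruple points. In a generic regular
homotopy between two embeddings of $S^2$ into $\R^3$, the number of
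self-tangencies has the same parity as the number of quadruple points.
\end{thm}

\subsection{Self-tangencies in an eversion}

\begin{thm}\label{dangerous}
Every eversion, generic or not, has a dangerous self-tangency. That is, there
are $t$ and $p\neq p'$ such that $f_t(p)=f_t(p')$ and $\nu_t(p)=\nu_t(p')$.
\end{thm}

This theorem is proved in Section~\ref{pfdangerous}.

\begin{thm}\label{safe}
A generic eversion has at least two safe births and at least two safe deaths.
The total number of its safe self-tangencies is odd.
\end{thm}

This theorem is proved in Section~\ref{pfsafe}. The parity statement is a
consequence of Goryunov's work~\cite{Goryunov}, but we include a direct argument.

Thus there are at least five safe self-tangencies and at least one dangerous
one. The total is odd by Theorem~\ref{parity}, and we get the following.

\begin{cor}\label{seven}
A generic eversion has at least seven self-tangencies.
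\end{cor}

\begin{thm}\label{four}
A generic eversion with exactly one event $Q$ and exactly two events $T^+$ has
at least nine self-tangencies.
\end{thm}

This theorem is proved in Section~\ref{pffour}.

\subsection{Main Theorem}

\begin{thm}\label{main}
Every generic eversion has at least fourteen events. Thus the number of events
in Morin's eversion is minimal.
\end{thm}

Indeed, the number of events $Q$ is odd. There are four triple points just
before such an event, so there are at least two events $T^+$, and there are as
many events $T^-$ as $T^+$. If there are at least three events $Q$, then
Corollary~\ref{seven} gives $7+3+4$ events. If there are at least three events
$T^+$, then it gives $7+1+6$ events. In the remaining case Theorem~\ref{four}
gives $9+1+4$ events.

\begin{rem}
The least number of self-tangencies in a generic eversion is therefore seven or
nine. We do not determine which.
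\end{rem}

\section{Proof of Theorem~\ref{dangerous}}\label{pfdangerous}
\subsection{Generating functions}
Let $G(y,\eta)$ be a function on $S^2\times\R^N$. It {\em generates\/} a
Legendrian submanifold $\Lambda$ of the jet space $J^1(S^2)$ if zero is a
regular value of $\partial_\eta G$ and the map
$(y,\eta)\mapsto(y,\partial_yG,G)$ is a diffeomorphism of
$\Sigma=\{\partial_\eta G=0\}$ onto $\Lambda$.

\begin{thm}[Chekanov~\cite{Chekanov}, see also~\cite{ChernovNemirovski}]
\label{chekanov}
Let $\Lambda_t$ be a Legendrian isotopy of the zero section of $J^1(S^2)$. Then
the $\Lambda_t$ are generated by a smooth family of functions $G_t$, each of
which coincides outside a compact set with a nondegenerate quadratic form in
$\eta$ of a fixed index $k$.
\end{thm}

The use of such functions for fronts without dangerous self-tangencies is
standard, see for example P.~Pushkar~\cite{Pushkar}.

\subsection{The Morse index along an eversion}
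Suppose that $f_t$ has no dangerous self-tangencies, and let $\nu_0$ point
outward. Identify $T^*S^2$ with $TS^2$ and consider Arnold's hodograph
map~\cite{Arnold}
$$
p\mapsto\bigl(\nu_t,\ f_t-\langle f_t,\nu_t\rangle\nu_t,\
\langle f_t,\nu_t\rangle\bigr)(p)\in J^1(S^2).
$$
Its value determines $f_t(p)$ and $\nu_t(p)$, so it is an embedding. Its image
$\Lambda_t$ is Legendrian because $\langle df_t,\nu_t\rangle=0$. The manifolds
$\Lambda_0$ and $\Lambda_1$ are the $1$-jets of the constant functions $1$ and
$-1$. Since $\Lambda_0$ is Legendrian isotopic to the zero section,
Theorem~\ref{chekanov} gives generating functions $G_t$. We identify the
corresponding manifolds $\Sigma_t$ with the domain of $f_t$.

Fix $p\in S^2$ and put
$$
F_t(y,\eta)=G_t(y,\eta)-\langle f_t(p),y\rangle .
$$
At a point $q\in\Sigma_t$ we have $\partial_\eta F_t=0$, and $\partial_yF_t$ is
the orthogonal projection of $f_t(q)-f_t(p)$ to $\nu_t(q)^\perp$. Hence $p$ is a
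critical point of $F_t$. Let $v$ be a vector in the kernel of the Hessian at
this point. The derivative of $\partial_\eta F_t$ along $v$ vanishes, so $v$ is
tangent to $\Sigma_t$. The derivative of $\partial_yF_t$ along $v$ then equals
$df_t(v)$, and it vanishes too. Since $f_t$ is an immersion, $v=0$. Thus the
critical point is nondegenerate for all $t$, and its Morse index does not depend
on $t$.

For $t=0$ and $t=1$ the manifold $\Sigma_t$ projects diffeomorphically to the
$y$-sphere. So each function $G_t(y,\cdot)$ has a single critical point, and it
is nondegenerate. Its index is $k$, by the Morse inequalities for a function
that is quadratic at infinity. Therefore the index of $F_t$ at $p$ is the sum of
$k$ and the index of $F_t|_{\Sigma_t}$ at $p$.

For $t=0$ this restriction is $1-\langle f_0(p),y\rangle$, and $p$ corresponds
to its minimum $y=f_0(p)$. For $t=1$ it is $-1-\langle f_1(p),y\rangle$, and $p$
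corresponds to its maximum $y=-f_1(p)$. We get $k=k+2$, a contradiction. \qed

\section{Proof of Theorem~\ref{safe}}\label{pfsafe}
\subsection{Births and deaths}
Fix a sign $\epsilon$. Let $W\subset S^3=\R^3\cup\infty$ be the closed region
bounded by $f_0(S^2)$ that lies on its side $\epsilon$. A {\em filling\/} of
$f_t$ is an immersion $g:W\to S^3$ that restricts to $f_t$ on $\partial W$, up
to parameterization, and maps a collar of $\partial W$ to the side $\epsilon$.
(Surfaces that have a filling are known as Alexandrov immersed.) The inclusion
is a filling of $f_0$.

\begin{lem}\label{filling}
A filling can be continued through any event without changing the number of
preimages of $\infty$, unless the event is a birth at which the gap between the
two sheets lies on the side $\epsilon$ of both.
\end{lem}

\begin{emf}{\em Proof of Lemma~\ref{filling}.\/}
Just before the event the surface meets a small open ball $O$ in two, three, or
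four properly embedded discs. Up to isotopy, the event is a motion of one of the
discs with compact support in $O$.

Let $V$ be a component of $g^{-1}(O)$. Its boundary consists of some of the
discs. Along each of them attach to $V$ a copy of the half of $O$ lying on the
side $-\epsilon$ of that disc. The resulting connected manifold is mapped to $O$
by a proper local homeomorphism, hence by a homeomorphism. So $g$ embeds $V$,
the discs of $\partial V$ are disjoint in $O$, and $g(V)$ lies on the side
$\epsilon$ of each.

Before any event other than a birth, every two of the discs intersect. Thus,
apart from the excluded case, each $\partial V$ contains at most one disc.
Extend the motion of the disc to a compactly supported isotopy of $O$, and
compose $g$ with it on the component $V$ bounded by this disc. This gives the
required filling. \qed
\end{emf}

Between events a filling is carried along by an isotopy. Suppose that the
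excluded kind of birth never occurs. Then $f_1$ has a filling $g$ with as many
preimages of $\infty$ as the inclusion of $W$. Attach to $W$ the closed region
on the side $-\epsilon$ of $f_1(S^2)$. We get a connected covering of $S^3$, so
$g$ is a homeomorphism onto the region on the side $\epsilon$ of $f_1(S^2)$.
Since $f_t$ is an eversion, this region contains $\infty$ exactly when $W$ does
not, a contradiction.

Hence the excluded birth occurs for each of the two signs $\epsilon$. These two
births are distinct and safe. Reversing time, we get two safe deaths.

\subsection{Parity}
Fix a generic point $o\in S^2$. Orient the preimages of the double curves so
that the higher level is on the left. Let $w$ be the sum of their Whitney
indices in the plane $S^2\setminus o$, and let $\ell$ be the level of $f_t(o)$.
Consider the number $w+2\ell$.

At the events $T^\pm$ and $Q$ the curves move by a regular homotopy. When a
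curve passes over $o$, the level $\ell$ changes by $\pm1$ and $w$ changes by
$\mp2$. So $w+2\ell$ can change only at a self-tangency. There each of the two
sheets contributes the change, equal to $\pm1$, of the Euler characteristic of
its part of higher level. Write the sheets as $z=0$ and $z=h(x,y)$. For a safe
self-tangency these two parts are given by the same sign of $h$, and the
contributions are equal. For a dangerous one they are given by opposite signs,
and the contributions cancel.

At the two ends of an eversion $w+2\ell$ takes the values $1$ and $-1$. Thus the
number of safe self-tangencies is odd. This completes the proof of
Theorem~\ref{safe}. \qed

\section{Proof of Theorem~\ref{four}}\label{pffour}
In this section the eversion has one event $Q$. It is preceded by the two events
$T^+$ and followed by the two events $T^-$.

\subsection{Reduction to three lemmas}
A double curve without triple points is called a {\em free circle}. The triple
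points cut the other double curves into {\em edges}. A {\em reconnection\/} is a
saddle between two different edges. Other self-tangencies do not change the way
the triple points are joined by edges. A reconnection does not change the number
of free circles, and any other self-tangency changes it by at most one.

\begin{emf}{\em States.\/}
Number the four sheets at the quadruple point. Just after the event $Q$ they
bound a small tetrahedron. Let $v_k$ be its vertex opposite to sheet $k$, and
let $\epsilon_k=\pm1$ be the side of sheet $k$ on which the tetrahedron lies.
The level of $v_k$ is $m+\epsilon_k/2$, where $m$ does not depend on $k$. Since
the $v_k$ disappear in pairs of equal levels, an even number of the $\epsilon_k$
are positive. Reversing $\nu$ and renumbering, we may assume that the signs are
$(+,+,+,+)$ or $(+,+,-,-)$.

Denote by $kl$ the germ at $v_k$ of the double line $v_kv_l$. One half of it
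belongs to the tetrahedron, and the other half is its {\em outer end}. As long
as no edge of the tetrahedron has been reconnected and no event $T^-$ has
occurred, the other six edges join the twelve outer ends in pairs. We call this
pairing $s$ the {\em state\/} and regard it as an involution. We do not
distinguish states that differ by a renumbering.

Put $u_0(kl)=lk$. The event $Q$ interchanges the two triple points on each
double line. So if the state just after $Q$ is $s$, then for the time-reversed
eversion it is the {\em dual\/} state $s^*=u_0su_0$. (We reverse $\nu$ together
with time, which keeps the signs $\epsilon_k$ the same.)
\end{emf}

\begin{table}[ht]
$$
\begin{array}{c|l|c|c|c}
\text{half}&\text{edges}&P&n&\text{sheets joined}\\ \hline
\n a&\e{12}{21},\ \e{13}{23},\ \e{14}{24}&(\alpha\delta\beta\gamma)&2&1,2\\
\n b_1&\e{12}{23},\ \e{13}{24},\ \e{14}{21}&(\alpha\beta)&0&\text{all}\\
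\n b_2&\e{12}{24},\ \e{13}{21},\ \e{14}{23}&(\alpha\beta)&0&\text{all}\\ \hline
\n c&\e{12}{21},\ \e{13}{14},\ \e{23}{24}&(\alpha\delta)(\beta\gamma)&1&3,4\\
\n d_1&\e{12}{23},\ \e{13}{14},\ \e{21}{24}&(\alpha\delta\gamma\beta)&0&1,3,4\\
\n d_2&\e{12}{24},\ \e{13}{14},\ \e{21}{23}&(\beta\gamma)&0&1,3,4\\
\n d_3&\e{13}{21},\ \e{12}{14},\ \e{23}{24}&(\alpha\delta)&0&2,3,4\\
\n d_4&\e{14}{21},\ \e{12}{13},\ \e{23}{24}&(\alpha\beta\gamma\delta)&0&2,3,4\\
\n e_1&\e{13}{23},\ \e{12}{14},\ \e{21}{24}&(\alpha\delta\gamma)&1&1,2,4\\
\n e_2&\e{14}{24},\ \e{12}{13},\ \e{21}{23}&(\beta\gamma\delta)&1&1,2,3\\
\n f_1&\e{13}{24},\ \e{12}{14},\ \e{21}{23}&(\gamma\delta)&0&\text{all}\\
\n f_2&\e{14}{23},\ \e{12}{13},\ \e{21}{24}&(\gamma\delta)&0&\text{all}
\end{array}
$$
\caption{Halves. The last three columns are explained
in~\ref{pflist}.}\label{halves}
\end{table}

\begin{emf}\label{names}{\em Names of states.\/}
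Table~\ref{halves} lists twelve pairings of the six ends at $v_1$ and $v_2$,
which we call {\em halves}. The last nine are {\em dumbbells\/}: they consist of
a {\em bridge}, listed first, and two loops. We say that an edge joining two
different vertices has {\em type\/} $\n c$, $\n d$, $\n e$, or $\n f$ if a
renumbering takes it to the bridge of a dumbbell with this letter.

A pair of halves defines a state: the second half is moved to $v_3,v_4$ by
interchanging the digits $1\leftrightarrow3$ and $2\leftrightarrow4$. Put
\begin{gather*}
\n{aa}=(\n a,\n a),\quad \n{ab}=(\n a,\n b_1),\quad \n{ae}=(\n a,\n e_1),\quad
\n{af}=(\n a,\n f_1),\\
\n{cc}=(\n c,\n c),\quad \n{cd}=(\n c,\n d_1),\quad \n{dd}=(\n d_4,\n d_1),\\
\n{ee}=(\n e_2,\n e_2),\quad \n{ef}=(\n e_2,\n f_1),\quad
\n{ff}=(\n f_1,\n f_1),\quad \n{ff}'=(\n f_1,\n f_2).
\end{gather*}
Note that $\n{aa}^*=\n{cc}$. Put
$\mathcal R=\{\n{aa},\n{ab},\n{cd}^*,\n{dd}^*,\n{ff}^*\}$.
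\end{emf}

\begin{lem}\label{short}
Let the signs be $(+,+,+,+)$, and let a state $s$ be followed by exactly $r$
reconnections. If $r=0$, then $s\in\mathcal R$. If $r=1$, then
$s\in\mathcal R\cup\{\n{ef}^*,\n{ae}\}$. If $(r,s)$ is $(0,\n{aa})$ or
$(1,\n{ae})$, then the two events $T^-$ produce three free circles.
\end{lem}

\begin{lem}\label{long}
Let the signs be $(+,+,+,+)$. Each of the states $\n{cc}$, $\n{ef}$ must be
followed by at least three saddles. Each of the states $\n{ab}^*$, $\n{cd}$,
$\n{dd}$, $\n{ff}$ must be followed by at least four saddles.
\end{lem}

\begin{lem}\label{mixed}
Let the signs be $(+,+,-,-)$. Then every state is $\n{aa}$ or $\n{cc}$. If
$\n{aa}$ is followed by no reconnections, then the two events $T^-$ produce
three free circles. The state $\n{cc}$ must be followed by at least three
saddles.
\end{lem}

\begin{emf}{\em Proof of Theorem~\ref{four} modulo the lemmas.\/}
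By Theorem~\ref{parity} it suffices to exclude an eversion with at most seven
self-tangencies. By Theorem~\ref{safe} such an eversion has at most three
saddles, and if it has three, then it has only two births. Let $s$ be the state
just after $Q$.

Let the signs be $(+,+,+,+)$. Reversing time if necessary, we may assume that at
most one reconnection precedes $Q$. By Lemma~\ref{short} applied to $s^*$, the
state $s$ is one of $\n{cc}$, $\n{ab}^*$, $\n{cd}$, $\n{dd}$, $\n{ff}$,
$\n{ef}$, $\n{ae}^*$. In the last two cases a reconnection does precede $Q$.
Lemma~\ref{long} now gives four saddles, unless $s$ is $\n{cc}$ or $\n{ae}^*$.

If $s=\n{cc}$, then three saddles follow $Q$ and none precedes it. If
$s=\n{ae}^*$, then two reconnections follow $Q$ by Lemma~\ref{short}, and the
only saddle before $Q$ is a reconnection. In both cases there are three saddles,
and the events $T^+$ use up three free circles by Lemma~\ref{short}. These
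circles can only come from three births, a contradiction.

For the signs $(+,+,-,-)$ we may assume, by Lemma~\ref{mixed} and time reversal,
that $s=\n{cc}$. The same argument applies. \qed
\end{emf}

\subsection{Constructions and facts needed for the proofs of the lemmas}

\begin{emf}\label{perm}{\em Permutations of a generic immersion.\/}
Order the three sheets at a triple point cyclically, so that their normals form
a positive frame. Each of the three double lines $x$ at this point then has a
{\em first\/} and a {\em second\/} sheet. Let $\sigma x$ be the line whose first
sheet is the second sheet of $x$. The cross product of the normals of the first
and second sheets points along the half of $x$ that has the higher level. We
call this half {\em upper\/} and the other one {\em lower}.

Suppose that all triple points have the same level. Then an edge joins two upper
or two lower halves. The upper and the lower edges define involutions $u$ and
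$s$ of the set $L$ of lines. Along an edge the cross product of the two normals
points away from the triple point at one end and toward it at the other. So the
first sheet at one end continues into the second sheet at the other.

The {\em diagram\/} is the preimage in $S^2$ of the union of the edges. It does
not include the preimages of free circles. We label by $x$ the crossing of the
diagram that lies in the first sheet of the line $x$. Put
$$
S=\sigma s,\qquad U=\sigma u .
$$
The lower edge $\e{x}{sx}$ has two preimages. The {\em lower arc\/} $x$ runs
from the crossing $x$ to the crossing $Sx$, and the other preimage is the lower
arc $sx$. In the same way the {\em upper arc\/} $x$ runs from $x$ to $Ux$.

A {\em circuit\/} is a boundary component of a regular neighborhood of the
diagram. Each of the four corners at a crossing lies between an incoming and an
outgoing arc. So the circuits made of lower arcs are the cycles of $S$, and
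those made of upper arcs are the cycles of $U$. In every other circuit lower and
upper arcs alternate. Its lower arcs form a cycle of $US$, and its upper arcs
form a cycle of $SU$. If the diagram has $c$ components, then Euler's formula
gives
\begin{equation}\label{euler}
z(S)+z(U)+z(US)=|L|+2c .
\end{equation}
\end{emf}

\begin{emf}\label{admissible}{\em Reconnections.\/}
For two lower arcs, or two upper arcs, we write $x\sim y$ if they lie on a
common circuit or in different components of the diagram. At a reconnection of
lower edges, two arcs $x,y$ meet in one of the tangent sheets and the arcs
$sx,sy$ meet in the other. Arcs that are about to meet border the same
complementary region of the diagram. Hence
\begin{equation}\label{band}
x\sim y\quad\text{and}\quad sx\sim sy .
\end{equation}
The modification respects the directions of the arcs, so the new edges are
$\e{x}{sy}$ and $\e{y}{sx}$. We denote this reconnection by $[x,y]$. It is the
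same as $[sx,sy]$. The same holds for upper edges, with $u$ in place of $s$.
\end{emf}

\begin{emf}\label{lens}{\em Lenses.\/}
A {\em mirror\/} is a bijection $\varphi$ between the lines at two triple points
such that $\varphi\sigma=\sigma^{-1}\varphi$. It is determined by any one of its
three pairs $\e{x}{\varphi x}$. Just before an event $T^-$, the two triple
points are joined by three short edges, which we call a {\em lens}. By the rule
for continuing the sheets, these edges form a mirror $\varphi$. Their preimages
bound three bigons that contain no other part of the diagram. At least two edges
of a lens have the same level.

The event joins the edges that end at $x$ and at $\varphi x$. We denote the
resulting involutions of the remaining lines by $s/\varphi$ and $u/\varphi$. A
loop at a remaining triple point is still a loop after the event. When only two
triple points are left, an event $T^-$ is possible only if the upper or the
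lower involution is itself a mirror.
\end{emf}

\begin{prop}\label{homology}
Let $f$ be a generic immersion, or the immersion at the moment of a saddle.
Consider the Abelian group generated by the symbols $(p,p')$ with $p\ne p'$ and
$f(p)=f(p')$, subject to the following relations. The symbol is constant on the
path components of the set of such pairs, $(p,p')=-(p',p)$, and
$(p,p')+(p',p'')=(p,p'')$. Then this group has no torsion.
\end{prop}

\begin{emf}{\em Proof of Proposition~\ref{homology}.\/}
Triangulate $f:S^2\to X=f(S^2)$, and let $K_*$ be the kernel of the surjection
$C_*(S^2)\to C_*(X)$. The group in question is $H_0(K_*)$, which equals $H_1(X)$
by the exact homology sequence. The torsion of $H_1(X)$ is that of $H^2(X)$, and
the latter group is free by Alexander duality. \qed
\end{emf}

\begin{emf}\label{standard}{\em The signs $(+,+,+,+)$.\/}
We assume these signs until Subsection~\ref{pfmixed}. For any state, the upper
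edges are the edges of the tetrahedron, so $u=u_0$, and the lower involution is
the state $s$. Reflecting $\R^3$ if necessary, in particular after an odd
renumbering, we have
\begin{align*}
\sigma&=(12,13,14)(21,24,23)(31,32,34)(41,43,42),\\
U&=(23,34,42)(14,43,31)(12,24,41)(13,32,21).
\end{align*}
The four cycles of $U$ consist of the crossings in sheets $1,2,3,4$
respectively.

The group of Proposition~\ref{homology} has a summand $\Z$ for each free circle.
The complementary summand is generated by the differences of four symbols
$p_1,\dots,p_4$, one for each sheet. Its relations are $\rho(x)+\rho(sx)=0$,
where $\rho(x)=p_i-p_j$ and $i,j$ are the first and second sheets of $x$.

The mirrors between $v_1$ and $v_2$ are $\n a$, $\n b_1$, and $\n b_2$. Thus a
mirror between any two vertices is either of {\em type\/} $\n a$, with edges of
types $\n c,\n e,\n e$, or of {\em type\/} $\n b$, with edges of types
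$\n d,\n d,\n f$.
\end{emf}

\begin{prop}\label{list}
Every state is one of the eleven states of~\ref{names} or is dual to one of them.
\end{prop}

\begin{emf}\label{pflist}{\em Proof of Proposition~\ref{list}.\/}
Put
$$
\sigma^*=u_0\sigma u_0=(21,31,41)(12,42,32)(13,23,43)(14,34,24).
$$
Since $U^3=1$, we have $US=(\sigma^*)^{-1}s$, and so
$z(US)=z(\sigma^*s)=z(\sigma s^*)$. Now~\eqref{euler} reads
$z(\sigma s)+z(\sigma s^*)=8+2c$. The number $z(\sigma s)$ counts the boundary
components of an oriented ribbon graph with four trivalent vertices. It is $2$,
$4$, or $6$, and it is $6$ only if the graph has two components, both of genus
zero. So after passing to the dual and renumbering, we may assume that $s$ is a
pair of halves and that $z(\sigma^*s)=2+2c$.

An orbit of $\sigma^*s$ can enter the first half only at $\alpha=21$,
$\beta=12$, $\gamma=13$, or $\delta=24$. It can enter the second half only at
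the corresponding symbols $43,34,31,42$. Following the orbits through a half, we
get a permutation $P$ of $\alpha,\beta,\gamma,\delta$. Let $n$ be the number of
orbits that stay inside the half. Table~\ref{halves} gives $P$, $n$, and the
sheets that are connected to each other by the arcs of the half. For two halves
with the data $P,n$ and $P',n'$ we must have
$$
n+n'+z(PP')=2+2c,
$$
where $c$ is found from the last column.

The left side is $2$ for the pairs of letters $\n{bc}$, $\n{bd}$, $\n{be}$,
$\n{bf}$, $\n{cf}$, $\n{df}$, and also for $\n{dd}$ unless $P'=P^{-1}$. For
$\n{ac}$ we have $c=3$. For $\n{ad}$ and $\n{ce}$ the left side is $4$ while
$c=2$. For $\n{de}$ the left side is $2$, except for the pairs
$(\n d_3,\n e_1)$, $(\n d_4,\n e_1)$, $(\n d_1,\n e_2)$, $(\n d_2,\n e_2)$,
where it is $4$ while $c=2$. So none of these occurs.

For $\n{bb}$ we may take $\n b_1$ as the first half. Its relations say that
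$p_1,p_4,p_3,p_2$ is an arithmetic progression. The second half says the same of
$p_3,p_2,p_1,p_4$ or of $p_3,p_1,p_2,p_4$. The resulting group is $\Z/4$ or
$\Z/5$, contrary to Proposition~\ref{homology}.

Finally, the renumberings $1\leftrightarrow2$ and $3\leftrightarrow4$ act
transitively on the remaining pairs with given letters, except that the pairs
with the letters $\n{ff}$ form two orbits. \qed
\end{emf}

\begin{emf}\label{shapes}{\em The graphs of the states.\/}
Writing out the duals, we see that $\mathcal R$ consists exactly of the states
that have a multiple edge and no loops. The state $\n{ef}^*$ has one loop. The
states outside $\mathcal R\cup\{\n{ef}^*,\n{ae}\}$ are as follows.

a) The pairs of dumbbells, and $\n{ae}^*$. They have at least three loops and no
multiple edges.

b) The dual of $\n{ff}'$. As a ribbon graph it is isomorphic to $u_0$.

c) $\n{ab}^*$ and $\n{af}^*$. They have two loops, at nonadjacent vertices.
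Their double edge has types $\n c,\n f$, so it is not contained in a mirror.

d) $\n{af}$ and $\n{ee}^*$. After a renumbering they contain $\e{13}{23}$ and
$\e{14}{24}$ and have loops at $v_3$ and $v_4$. These two vertices are
nonadjacent or joined by an edge of type $\n f$, and $s/\n a$ is a dumbbell with
a bridge of type $\n f$.
\end{emf}

\begin{prop}\label{tetra}
Let $\varphi$ be a mirror between $v_1$ and $v_2$.

1. The involution $u_0/\varphi$ is not a mirror.

2. Let $u$ be obtained from $u_0$ by one reconnection. If two edges of $u$
belong to $\varphi$, then $\varphi=\n a$, the third edge of $\varphi$ has type
$\n e$ and is not in $u$, and $u/\varphi$ is a dumbbell with the bridge
$\e{34}{43}$.

3. Let $u$ be obtained from $u_0$ by one reconnection. If $u/\n a$ is a mirror,
then it has type $\n a$, and the reconnection involves one of the edges
$v_1v_3,v_2v_3$ and one of the edges $v_1v_4,v_2v_4$.

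4. Let $u$ be obtained from $u_0$ by two reconnections. Suppose that two edges
of $u$ belong to $\varphi$ and that $u/\varphi$ is a mirror. Then
$\varphi=\n a$, its third edge has type $\n e$ and is not in $u$, and the
reconnections do not involve $v_1v_2$ or $v_3v_4$.
\end{prop}

\begin{emf}{\em Proof of Proposition~\ref{tetra}.\/}
The involution $u_0/\n a$ is a dumbbell with the bridge $\e{34}{43}$. One of its
loops comes from $v_1v_3,v_2v_3$ and the other from $v_1v_4,v_2v_4$. The edges
of $u_0/\n b_i$ have types $\n c,\n f,\n f$. This proves statements 1 and 3.

In statement 2 one of the two edges must be the old edge $\e{12}{21}$. So
$\varphi=\n a$, and the reconnection produces $\e{13}{23}$, $\e{31}{32}$ or
$\e{14}{24}$, $\e{41}{42}$.

For statement 4, let $\psi$ be the pairing formed by the two mirrors $\varphi$
and $u/\varphi$. The union of the pairings $u$ and $\psi$ has at least five
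components: two from the common edges and three from the edges of $u/\varphi$.
The union of $u_0$ and $\psi$ has at most three components, with equality only
if both mirrors have type $\n a$. A reconnection adds at most one component, and
it can do so only if its two edges lie in the same component. So both mirrors
have type $\n a$, there are exactly five components, and the components
containing $v_1v_2$ and $v_3v_4$ are not touched. \qed
\end{emf}

\begin{prop}\label{stuck}
Suppose that the only triple points are $v_3$ and $v_4$, and that $u$ and $s$
are dumbbells with bridges of types $\n c$ and $\n f$. Then no reconnection of
two loops satisfies~\eqref{band}. Hence at least two reconnections must occur
before the last event $T^-$.
\end{prop}

\begin{emf}{\em Proof of Proposition~\ref{stuck}.\/}
We may take $u$ to be $\e{34}{43}$, $\e{31}{32}$, $\e{41}{42}$ and $s$ to be
$\e{31}{42}$, $\e{32}{34}$, $\e{41}{43}$. The diagram is connected. The lower
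arc $34$ is fixed by $S$, and its cycle in $US$ is $(32,34,42)$. The upper arc
$32$ is fixed by $U$, and its cycle in $SU$ is $(31,34,32)$. Neither cycle
contains an arc of the other loop. It remains to note that a reconnection of a
bridge with a loop produces a dumbbell again. \qed
\end{emf}

\begin{prop}\label{separate}
In the state $\n{cc}$, neither of the edges $v_1v_3,v_2v_3$ can be reconnected
with $v_1v_4$ or $v_2v_4$.
\end{prop}

\begin{emf}{\em Proof of Proposition~\ref{separate}.\/}
The diagram has two components, and each of the four edges has one arc in each.
Let $K$ be the component containing sheets $3$ and $4$. If the two arcs in $K$
meet each other, then they lie on a common circuit. The same is true if both
meet arcs of the other component, since that component lies in a single region
of $S^2\setminus K$. But one of the two arcs is $13$ or $32$, and the other is
$41$ or $24$. Their cycles are $(13,32,21)$, $(12,24,41)$ in $U$, and $(13,32)$,
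$(24,41)$ in $SU$. So there is no common circuit. \qed
\end{emf}

\begin{prop}\label{neighbors}
1. In the states $\n{ab}^*$, $\n{cd}$, $\n{dd}$, $\n{ff}$ no upper reconnection
is possible, and a lower one leads to one of these states, to $\n{cc}$, or to
$\n{ef}$.

2. In the state $\n{ef}$ an upper reconnection is $[13,32]$ or $[13,34]$.
\end{prop}

\begin{table}[ht]
$$
\begin{array}{c|c|l}
\n{cd}&S&(12,24,21,13)(31,34,43,41)\\
&US&(12,41,14,43)(13,24)(21,32)(23,34,31,42)\\
&SU&(12,21)(13,32)(14,41,24,31)(23,43,34,42)\\ \hline
\n{dd}&S&(12,14,24,21)(31,34,43,41)\\
&US&(12,43)(14,41)(13,32,21,24)(23,34,31,42)\\
&SU&(12,21,13,32)(14,41)(24,31)(23,43,34,42)\\ \hline
\n{ab}^*&S&(12,14,24,32,21)(23,34,43,41,31)\\
&US&(12,43)(13,32)(14,41)(21,24)(23,42)(31,34)\\
&SU&(12,32)(13,21)(14,41)(23,43)(24,31)(34,42)\\ \hline
\n{ff}&S&(13,23,24,14)(31,41,42,32)\\
&US&(12,24,43,31)(13,34,42,21)(14,32)(23,41)\\
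&SU&(12,14,43,41)(21,23,34,32)(13,31)(24,42)\\ \hline
\n{ef}&S&(12,14,23,24)(31,41,42,32)\\
&SU&(14,43,41)(23,34,32,21,13,31)(24,42)
\end{array}
$$
\caption{Circuits. Fixed points are omitted.}\label{circuits}
\end{table}

\begin{emf}{\em Proof of Proposition~\ref{neighbors}.\/}
We number $\n{ab}^*$ so that its edges are $\e{12}{13}$, $\e{14}{21}$,
$\e{23}{32}$, $\e{24}{31}$, $\e{34}{41}$, $\e{42}{43}$. All five diagrams are
connected. Their circuits are given by Table~\ref{circuits} and by the
permutation $U$ of~\ref{standard}. The lower reconnections that
satisfy~\eqref{band}, and their results, are the following.
\begin{align*}
\n{cd}:&\quad [14,12]\to\n{dd};\quad [42,34]\to\n{cc}.\\
\n{dd}:&\quad [13,21],\ [42,34]\to\n{cd};\quad [23,31]\to\n{ab}^*.\\
\n{ab}^*:&\quad [23,31]\to\n{dd}.\\
\n{ff}:&\quad [12,24],\ [21,13],\ [34,42],\ [43,31]\to\n{ef};\quad
[13,42]\to\n{cc}.
\end{align*}
For these four states the only upper reconnection that satisfies~\eqref{band} is
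$[12,43]$ in $\n{ff}$. The relations of $\n{ff}$ are $p_1=p_3$ and $p_2=p_4$. At
the moment of the saddle we would also have $\rho(12)=\rho(43)$, that is,
$p_3-p_4=p_2-p_1$. This gives the group $\Z/2$, contrary to
Proposition~\ref{homology}.

For $\n{ef}$ the upper reconnections that satisfy~\eqref{band} are $[13,32]$,
$[13,34]$, and $[13,23]$. After the last one we would have $z(S)=6$, $z(U)=2$,
and $z(US)=4$, contrary to~\eqref{euler}. \qed
\end{emf}

\subsection{Proof of Lemma~\ref{short}}
From now on ``the lens'' means the lens of the first event $T^-$, and $\varphi$
is its mirror.

Let $r=0$. The lens has at most one upper edge, so $s$ has a multiple edge.
Since $u_0/\varphi$ is not a mirror, $s/\varphi$ is one. So $s$ has no loops,
and $s\in\mathcal R$ by~\ref{shapes}. For $s=\n{aa}$ the edges make up three
double curves, and the events $T^-$ turn them into three free circles.

Let $r=1$ and $s\notin\mathcal R\cup\{\n{ef}^*\}$. We have to show that
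$s=\n{ae}$ and that three free circles are produced. There are three cases.

\begin{emf}{\em A lower reconnection comes first.\/}
It leads to a state $s'\in\mathcal R$, and the inverse reconnection leads from
$s'$ to $s$. Dual states have the same diagram once the four triangles are
contracted, so they admit the same lower reconnections in the sense
of~\eqref{band}. If $s'\neq\n{aa}$, then the list in the proof of
Proposition~\ref{neighbors} gives $s\in\mathcal R\cup\{\n{ef}^*\}$. Hence
$s'=\n{aa}$, and three free circles are produced. A reconnection of $\n{aa}$
leaves a multiple edge, and if it creates loops, then it gives a pair of halves
with the letters $\n{ac}$ or $\n{ae}$. So $s=\n{ae}$.
\end{emf}

\begin{emf}{\em An event $T^-$ comes first.\/}
The lens has two lower edges, so $s$ is $\n{ae}$, $\n{af}$, or $\n{ee}^*$
by~\ref{shapes}, and $\varphi=\n a$. The last two states lead to the situation
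of Proposition~\ref{stuck}, which is impossible for $r=1$.

For $\n{ae}$ the event turns the double curve containing $v_1v_2$ into a free
circle. It leaves two dumbbells with bridges of types $\n c$ and $\n e$. The
reconnection must join the loops of one of them and make it a mirror of type
$\n a$. This mirror contains the bridge of the other dumbbell. So the edges make
up two double curves, which become two more free circles.
\end{emf}

\begin{emf}{\em An upper reconnection comes first.\/}
Suppose that the lens has two upper edges. By Proposition~\ref{tetra}.2 its
third edge is a lower edge of type $\n e$, and $s/\varphi$ must be a mirror. In
particular, all loops of $s$ are at the vertices of the lens. This excludes the
states a), c), d) of~\ref{shapes}, and Proposition~\ref{tetra}.1 excludes b). So
$s=\n{ae}$, and the event $T^-$ turns its two loops into a free circle.

Suppose that the lens has two lower edges. Then $s$ is $\n{ae}$, $\n{af}$, or
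$\n{ee}^*$, and $\varphi=\n a$. Since $s/\n a$ has loops, $u/\n a$ is a mirror,
and the reconnection is as in Proposition~\ref{tetra}.3. Before it the diagram
is connected, so the upper edge $\e{12}{21}$ and the lower edges $\e{13}{23}$,
$\e{14}{24}$ give three bigons that contain no other part of the diagram. The
reconnection takes place away from these bigons. Removing the bigons from the
diagram, we see that a reconnection of the two upper loops
satisfies~\eqref{band} for the involutions $u_0/\n a$ and $s/\n a$.
Proposition~\ref{stuck} now excludes $\n{af}$ and $\n{ee}^*$. So $s=\n{ae}$, and
the event $T^-$ turns the double curve containing $v_1v_2$ into a free circle.

In both situations we are left with a mirror of type $\n a$ and a dumbbell whose
bridge belongs to this mirror. As above, they give two more free circles. This
completes the proof of Lemma~\ref{short}. \qed
\end{emf}

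\subsection{Proof of Lemma~\ref{long}}
None of the six states has a lens, because no two of its lower edges belong to a
mirror. By Proposition~\ref{neighbors}.1, each of $\n{ab}^*$, $\n{cd}$,
$\n{dd}$, $\n{ff}$ must therefore be followed by $\n{cc}$ or $\n{ef}$, after at
least one reconnection. So it suffices to get a contradiction from the
assumption that $\n{cc}$ or $\n{ef}$ is followed by at most two saddles.

A lower reconnection of $\n{cc}$ or $\n{ef}$ gives a state with at least two
loops that is different from $\n{ae}$. By Lemma~\ref{short} two more
reconnections would follow. Hence an upper reconnection comes first.

\begin{emf}\label{exits}{\em The two upper reconnections of $\n{ef}$.\/}
Each of them creates an upper loop at $v_3$.

The reconnection $[13,32]$ produces the edges $\e{13}{23}$ and $\e{31}{32}$.
After it the diagram has two components, one of which has the crossings $13$ and
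$21$. The upper arc $32$ is fixed by $U$, and its cycle in $SU$ is $(31,34,32)$.
So the upper loop cannot be reconnected with $v_1v_4$ or $v_2v_4$. The cycles of
the lower arcs $32$ and $34$ are $(31,41,42,32)$, $(34)$ in $S$ and $(32,34,42)$
in $US$. A reconnection of the lower loop at $v_3$ with another loop would
therefore be $[34,13]$ or $[34,21]$. But $32\not\sim12$ and $32\not\sim23$, so
there is no such reconnection.

The reconnection $[13,34]$ produces the edges $\e{13}{43}$ and $\e{31}{34}$.
After it the diagram is connected, and
$$
US=(12,43,14,34,32,31)(13,42,21)(23,41).
$$
The only possible reconnection of the lower loop at $v_3$ with another loop is
$[34,43]$.
\end{emf}

There are three cases, according to what follows the first reconnection. Below
$u$ and $s$ denote the involutions just before the first event $T^-$.

\begin{emf}{\em An event $T^-$ comes next.\/}
The lens has two upper edges, and by Proposition~\ref{tetra}.2 its lower edge
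has type $\n e$. So the state was $\n{ef}$, and we arrive at the situation of
Proposition~\ref{stuck}. Two more reconnections are needed.
\end{emf}

\begin{emf}{\em An upper reconnection comes next.\/}
Again the lens has two upper edges. Since $s/\varphi$ has loops, $u/\varphi$ is
a mirror. By Proposition~\ref{tetra}.4 the state was $\n{ef}$, the upper edges
of the lens are $\e{12}{21}$ and $\e{13}{23}$, and $v_1v_2$ and $v_3v_4$ are not
reconnected. So the first reconnection is $[13,32]$. The second one must destroy
the upper loop, so it reconnects this loop with $v_1v_4$ or $v_2v_4$. This
contradicts~\ref{exits}.
\end{emf}

\begin{emf}{\em A lower reconnection comes next.\/}
One of the following holds.

(i) The lens has two upper edges. By Proposition~\ref{tetra}.2, $s/\varphi$ must
be a mirror. So the second reconnection joins the two loops outside the lens,
and the third edge of the lens is an old bridge of type $\n e$. Hence the state
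was $\n{ef}$, and the first reconnection was $[13,32]$.

(ii) The lens has two lower edges. Then the second reconnection joins the loops
at the vertices of the lens. The other two loops survive, so $u/\varphi$ is a
mirror.

Let the state be $\n{cc}$, so that (ii) holds. By symmetry the vertices of the
lens are $v_1,v_2$ or $v_1,v_3$. In the first case the lower edges at $v_1,v_2$
must form the mirror $\n a$, and Propositions~\ref{tetra}.3 and~\ref{separate}
contradict each other. In the second case the two new lower edges belong to a
mirror only if they are $\e{13}{32}$ and $\e{14}{31}$. The third edge
$\e{12}{34}$ of the lens is then upper, which determines $u$. The edges of
$u/\varphi$ are $\e{24}{42}$, $\e{21}{43}$, $\e{23}{41}$, and they do not form a
mirror.

Let the state be $\n{ef}$. A triple point with both an upper and a lower loop
cannot belong to any lens. So the second reconnection joins the lower loop at
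$v_3$ with another loop. By~\ref{exits} the two reconnections are $[13,34]$ and
$[34,43]$, and (ii) holds. No upper edge joins $v_3$ to $v_4$, so the lens
consists of the three lower edges $\e{31}{42}$, $\e{32}{43}$, $\e{34}{41}$.
After the event $T^-$ the upper involution is $\n a$ and the lower one is
$\n e_2$. The new diagram has two components, and one of them, $K$, has the
crossings $13$ and $21$.

Before the event the diagram was connected, so all its complementary regions
were discs. The removal of a bigon made of lower arcs joins the regions opposite
to its two corners. These regions are bounded by upper arcs, and the topology of
the other regions does not change. So the annulus between the two new components
is bounded by upper arcs. Its boundary on $K$ is the cycle $(13,21)$ of $U$,
which is the only circuit of $K$ with two arcs. The last event $T^-$ requires
this circuit to bound a disc that contains no other part of the diagram. Births
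and deaths do not change the isotopy class of the diagram, so a third saddle is
needed. This completes the proof of Lemma~\ref{long}. \qed
\end{emf}

\subsection{Proof of Lemma~\ref{mixed}}\label{pfmixed}
Now the signs are $(+,+,-,-)$. The edge $v_kv_l$ has level
$m+(\epsilon_k+\epsilon_l)/2$, and the outer end $kl$ has level
$m+(\epsilon_k-\epsilon_l)/2$. So a state pairs the ends within each of the
groups
$$
\{13,14,23,24\},\qquad\{12,21,34,43\},\qquad\{31,32,41,42\},
$$
whose levels are $m+1$, $m$, and $m-1$. The product of the signs of the two
sheets containing an end is constant on each group. Hence the sheets continue
along the edges in the same way as for the signs $(+,+,+,+)$. The permutation
$\sigma$ is unchanged at $v_1,v_2$ and inverted at $v_3,v_4$. So the mirrors
between $v_1,v_2$, and those between $v_3,v_4$, are the same as before.

\begin{emf}{\em The possible states.\/}
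The edges $v_1v_2$, $v_3v_4$ and the two edges of the middle group make up
closed double curves. Their preimage $C$ is a union of disjoint simple closed
curves that passes once through each of the four sheets. Either the middle group
is paired as $\e{12}{21}$, $\e{34}{43}$ and $C$ has four components, or $C$ has
two components, each passing through one of the sheets $1,2$ and one of the
sheets $3,4$.

The arcs of the edges of the first group do not cross $C$, and they start and
end on its positive side. For the three pairings of this group they connect
sheets $1,2$, or sheets $3,4$, or all four sheets. The same is true for the
third group and the negative side of $C$. Two disjoint circles in a sphere
cannot have both their positive sides and their negative sides connected in the
complement. Hence $C$ has four components, one group connects sheets $1,2$, and
the other connects sheets $3,4$. This means that the state is $\n{aa}$ or
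$\n{cc}$. As before, the edges of $\n{aa}$ make up three double curves.
\end{emf}

\begin{emf}{\em The state $\n{cc}$.\/}
Its diagram is the same as for the signs $(+,+,+,+)$, up to the orientation of
one component, so Proposition~\ref{separate} applies. Let $\mu_+,\mu_0,\mu_-$ be
the pairings of lines given by the edges of levels $m+1,m,m-1$. Initially
$\mu_0=u_0$, and $\mu_+,\mu_-$ are the dumbbells with the bridges $v_1v_2$ and
$v_3v_4$. There is no lens.

Suppose that at most two reconnections follow. By symmetry we may assume that
the first event $T^-$ involves $v_1$ and $v_2$. The last one requires a mirror
of level $m$ or $m-1$ between $v_3$ and $v_4$. The states $\n{aa}$ and $\n{cc}$
differ in four edges, so the first reconnection involves an edge of the
tetrahedron. After it $\mu_+$ and $\mu_-$ are therefore still dumbbells.

Suppose that the lens has two edges of level $m+1$. Then the second reconnection
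makes $\mu_+$ a mirror. Since $\mu_-$ remains a dumbbell, $\mu_0/\varphi$ is a
mirror, and by Proposition~\ref{tetra}.1 the first reconnection has level $m$.
So $\mu_+$ still contains $\e{12}{21}$, and $\varphi=\n a$. Now
Propositions~\ref{tetra}.3 and~\ref{separate} contradict each other.

Suppose that the lens has two edges of level $m$. If two reconnections of level
$m$ precede the event, then $\mu_0/\varphi$ is a mirror. By
Proposition~\ref{tetra}.4 the unchanged dumbbell $\mu_+$ has an edge of type
$\n e$, which is false. If only one reconnection of level $m$ precedes the
event, then $\mu_+$ has an edge of type $\n e$ by Proposition~\ref{tetra}.2. So
the other reconnection has level $m+1$. Then $\mu_0/\varphi$ and $\mu_-$ are
dumbbells, and the last event $T^-$ is impossible.

This completes the proof of Lemma~\ref{mixed} and of Theorem~\ref{four}. \qed
\end{emf}

\end{document}
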